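\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\mathbb I}
\DeclareMathOperator{\flag}{flag}
\DeclareMathOperator{\vertx}{vert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}

\title{Floating Bodies of Polytopes Beyond the Flag Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For H\"older continuous weights we show that the weighted volume between a polytope and its weighted floating body is $\delta$ times a polynomial in $\ln\frac1\delta$, up to an error that is smaller by an explicit power of $\delta$. The power is optimal for simple polytopes. We compute the second coefficient for every polytope.

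We also find the leading term for weights with poles or zeros at the vertices, and we determine the asymptotics for spherical lunes and ideal hyperbolic polytopes. For ideal polytopes of odd dimension an iterated logarithm appears.
\end{abstract}

Removing from a convex body $K\subset\R^n$ every cap of volume $\delta$ leaves its \emph{convex floating body} $K_\delta$ \cite{BL,SW}. For smooth bodies the lost volume is governed by the affine surface area. For a polytope $P$ it is governed by the number of complete flags: with the abbreviation $L=\ln\frac1\delta$, used throughout,
\begin{equation}\label{schuett}
\vol_n(P\setminus P_\delta)\sim\frac{|\flag(P)|}{n!\,n^{n-1}}\,\delta L^{n-1}\qquad(\delta\to0^+).
\end{equation}
This is due to Sch\"utt \cite{S}; see also B\'ar\'any and Buchta \cite{BB}. One may measure the caps by a measure $\Phi$ with density $\phi$ \cite{W}, and the lost part by a measure $\Psi$ with density $\psi$. For positive continuous densities, Besau, Sch\"utt and Werner \cite[Thm.~1.1]{BSW} proved
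\begin{equation}\label{bsw}
\lim_{\delta\to0^+}\frac{\Psi(P\setminus P^\phi_\delta)}{\delta L^{n-1}}
=\sum_{v\in\vertx P}\frac{\psi(v)}{\phi(v)}\,\frac{|\flag_v(P)|}{n!\,n^{n-1}},
\end{equation}
where $\flag_v(P)$ consists of the complete flags starting at $v$. They deduced \eqref{schuett} for proper spherical and compact hyperbolic polytopes. They also asked for the behavior of spherical lunes, and showed that the ideal hyperbolic triangle has order $\delta$, with an undetermined constant.

Orders of growth have since been found for products of balls \cite{BGT} and for further almost polygonal planar bodies \cite{TW}, and random polytopes in a spherical wedge were studied in \cite{wedge}. The work closest to ours is that of Faifman, Vernicos and Walsh \cite{FVW}. They computed the two highest terms of a different quantity, the volume of large balls in the Funk geometry of a polytope.

Here we improve \eqref{bsw} in two ways. For H\"older weights we replace the limit by an expansion through all powers of $L$, with a power saving in the error and an explicit second coefficient. We then extend \eqref{bsw} to weights that are singular at the vertices, where partial flags take the place of complete ones. For constant weights the sets $P\setminus P_\delta$ form a semialgebraic family, so the existence of some expansion in powers and logarithms can also be drawn from \cite{CLR}. That theory gives neither the error exponent nor the coefficients, and does not cover H\"older weights.

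We take the subdivision into flag simplices from \cite{S,BSW}. Adjacent flags also govern the second term in \cite{FVW}. Our rescaling amounts to normalizing Macbeath regions, a standard tool in this subject \cite{BL,BB}. Monomial coordinates followed by subtraction of boundary values are familiar from sector decomposition \cite{BH}. The main new point is that the minimal cap measure, divided by a monomial, is H\"older continuous on the \emph{closed} coordinate cube of every flag.

\section{Statement of the Main Results}

Let $P\subset\R^n$ be an $n$-dimensional convex polytope, $n\ge2$. Its weighted floating body is
\[
P^\phi_\delta=\bigcap\{H^-:\Phi(P\cap H^+)\le\delta\},
\]
where $H^\pm$ are the closed half-spaces of a hyperplane $H$. We put $\rho=\psi/\phi$. A complete flag is a chain $\F=(F_0\subset\dots\subset F_n=P)$ of faces with $\dim F_i=i$.

\begin{theorem}\label{A}
Let $\phi,\psi:P\to(0,\infty)$ be H\"older continuous with exponent $\alpha\in(0,1]$. There are real numbers $a_0,\dots,a_{n-1}$ such that
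\begin{equation}\label{exp}
\Psi(P\setminus P^\phi_\delta)=\delta\sum_{k=0}^{n-1}a_kL^k+O(\delta^{1+\eta}),
\qquad \eta=\frac{2\alpha}{n(n+1)}.
\end{equation}
If $P$ is simple, then \eqref{exp} holds with $\eta=\alpha/n$. There is no polytope for which an exponent $\eta>\alpha/n$ is valid for all such weights.
\end{theorem}

We do not know whether $\eta=\alpha/n$ is valid for all polytopes.

The proof expresses every $a_k$ by convergent integrals. To state the value of $a_{n-2}$, let $\F$ be a flag with $F_0=\{v\}$ and $F_1=[v,v']$, and put $v_\lambda=v+\lambda(v'-v)$. Let $\theta_i(\F)$ be the dihedral angle of $F_i$ at $F_{i-2}$. Define
\begin{align*}
\Lambda(\F)&=\|v'-v\|^n\prod_{i=2}^n\big(\sin\theta_i(\F)\big)^{n+1-i},\\
N_\F(\lambda)&=\Big(\frac{n-1}n\Big)^{n-1}\inf_{a\in\R}\int_0^1\big(1+a(\mu-\lambda)\big)_+^{n-1}\phi(v_\mu)\,d\mu,\\
R(\F)&=\rho(v)\ln\frac n2+\int_0^{1/2}\Big(\frac{\psi(v_\lambda)}{N_\F(\lambda)}-\frac{\rho(v)}\lambda\Big)d\lambda .
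\end{align*}

\begin{theorem}\label{B}
In \eqref{exp}, $a_{n-1}$ is the right-hand side of \eqref{bsw}, and
\[
a_{n-2}=\frac1{n^n(n-2)!}\sum_{v\in\vertx P}\ \sum_{\F\in\flag_v(P)}
\Big[\rho(v)\Big(1+\ln\frac{\phi(v)\Lambda(\F)}{n!}\Big)+nR(\F)\Big].
\]
If $\phi=\psi=1$, then $R(\F)$ depends only on $n$. It equals $0$ for $n=2$ and $\frac5{12}$ for $n=3$.
\end{theorem}

In the plane, $\Lambda(\F)/2$ is comparable to the triangle areas used by R\'enyi and Sulanke \cite{RS} in their expansion for random polygons: its geometric mean over the two flags at $v$ is the area of the triangle spanned by $v$ and its neighbors.

Singular weights require some notation. For a $d$-polytope $Q$, a number $\gamma>0$ and $q$ in the relative interior of $Q$, let
\[
E_{Q,\gamma}(q)=\inf\Big\{f(q)^\gamma\int_Qf^{-\gamma}: f\text{ affine},\ f>0\text{ on }Q\Big\},
\qquad I_\gamma(Q)=\int_Q\frac{dq}{E_{Q,\gamma}(q)}.
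\]
The number $I_\gamma(Q)$ is a positive affine invariant. It is finite for $\gamma<1$ by Lemma~\ref{lower}. A point carries unit mass, so $I_\gamma=1$ for $d=0$. Put
\begin{equation}\label{pk}
p=\min\{\lfloor\gamma\rfloor,d\},\qquad\kappa=\gamma-p,
\end{equation}
and let $\mathcal C$ be the set of chains $G_{d-p}\subset\dots\subset G_d=Q$ of faces with $\dim G_i=i$. Define
\[
W_{Q,\gamma}(L)=
\begin{cases}
\displaystyle\frac{\Gamma(\gamma)\,\kappa^\kappa}{\Gamma(\kappa)\,\gamma^\gamma}\,\frac{L^p}{(p!)^2}\sum_{\mathcal C}I_\kappa(G_{d-p})&\text{if }\kappa>0,\\[3ex]
\displaystyle\frac{|\mathcal C|}{p!\,p^{p-1}}\,L^{p-1}\ln L&\text{if }\kappa=0.
\end{cases}
\]
For each vertex $v$ of $P$ let $r_v$ be an affine function that vanishes at $v$ and exceeds $1$ at the other vertices. Then $Q_v=P\cap\{r_v=1\}$ is a vertex figure.

\begin{theorem}\label{C}
Let $\phi:P\setminus\vertx P\to(0,\infty)$ be continuous. Suppose that for each vertex $v$ there is $\gamma_v>0$ such that $\phi(x)\,r_v(x)^{n-\gamma_v}$ has a limit in $(0,\infty)$ as $x\to v$. Let $\psi=\rho\phi$ with $\rho:P\to(0,\infty)$ continuous. Then
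\[
\Psi(P\setminus P_\delta^\phi)\sim\delta\sum_{v\in\vertx P}\rho(v)\,W_{Q_v,\gamma_v}(L).
\]
\end{theorem}

The condition $\gamma_v>0$ says exactly that $\Phi$ is finite. The case $\gamma_v=n$ for all $v$ is \eqref{bsw}, which is not used in the proof.

In Section 5 we obtain the following two results. There $P_\delta^s$ and $P^h_\delta$ are the floating bodies formed with spherical volume $\vol_n^s$ and hyperbolic volume $\vol^h_n$. A \emph{$k$-lune} is a set $\mathbb S^n\cap(V\oplus Z)$, where $V$ is a linear subspace of dimension $k+1$ and $Z$ is a pointed polyhedral cone of full dimension in $V^\perp$.

\begin{theorem}\label{lune}
Let $P$ be a $k$-lune with $0\le k\le n-2$, let $m=n-k$, and let the $(m-1)$-polytope $Q$ be a base of the cone $Z$. Then
\[
\vol_n^s(P\setminus P^s_\delta)\sim
\frac{2\sqrt\pi\,\Gamma(\frac{n+1}2)}{\Gamma(\frac{k+1}2)\Gamma(\frac{m+1}2)}\,
\frac{|\flag(Q)|}{m!\,m^{m-1}}\,\delta L^{m-1}.
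\]
\end{theorem}

\begin{theorem}\label{hyp}
Let $P$ be an $n$-polytope in the closed unit ball, regarded in the projective model of hyperbolic space. Call a vertex ideal if it lies on the unit sphere.
\begin{enumerate}
\item[i)] If some vertex is not ideal, then $\vol_n^h(P\setminus P_\delta^h)\sim\frac{M}{n!\,n^{n-1}}\,\delta L^{n-1}$, where $M$ counts the complete flags whose vertex is not ideal.
\item[ii)] If all vertices are ideal and $n=2p+1$, then
\[
\vol_n^h(P\setminus P_\delta^h)\sim\frac{M}{p!\,p^{p-1}}\,\delta L^{p-1}\ln L,
\]
where $M$ counts the chains $F_0\subset F_{p+1}\subset F_{p+2}\subset\dots\subset F_n$.
\item[iii)] If all vertices are ideal and $n=2p+2$, then
\[
\vol_n^h(P\setminus P_\delta^h)\sim
\frac{\Gamma(p+\frac12)}{\sqrt{2\pi}\,(p+\frac12)^{p+\frac12}(p!)^2}\,\delta L^p\sum I_{1/2}(F_{p+2}\cap Q_v).
\]
The sum is over the chains $\{v\}\subset F_{p+2}\subset\dots\subset F_n$, and $Q_v$ is a vertex figure orthogonal to $v$.
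\end{enumerate}
In particular, the loss is asymptotic to $\frac\pi2f_0\,\delta$ for an ideal polygon with $f_0$ vertices, and to $2f_1\,\delta\ln\ln\frac1\delta$ for an ideal $3$-polytope with $f_1$ edges.
\end{theorem}

\section{Flag Coordinates and Minimal Caps}

The letters $c,C$ denote positive constants that may depend on the fixed data and may change from line to line. We write $|\cdot|$ for cardinality or Lebesgue measure, $\I$ for an indicator, and $\one=(1,\dots,1)$.

For an interior point $x$ of $P$ let $D(x)=\inf\{\Phi(P\cap H^+):x\in H\}$. The measure of a proper cap changes continuously and strictly monotonically when its hyperplane is translated. Hence
\begin{equation}\label{depth}
x\notin P_\delta^\phi\iff D(x)<\delta .
\end{equation}

\subsection{Flag coordinates}

Fix a flag $\F$. Let $c_i$ be the centroid of $F_i$, let $b_i=c_i-c_{i-1}$, and let $J=|\det(b_1,\dots,b_n)|$. The simplices $S(\F)=[c_0,\dots,c_n]$ form the barycentric subdivision of $P$. For $t\in[0,1]^n$ put $s_i=t_1\cdots t_i$, with $s_0=1$ and $s_{n+1}=0$, and
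\[
A_t(z)=c_0+\sum_{i=1}^ns_iz_ib_i,\qquad x(t)=A_t(\one)=\sum_{i=0}^n(s_i-s_{i+1})c_i .
\]
The map $t\mapsto x(t)$ takes $(0,1)^n$ bijectively onto the interior of $S(\F)$. With $\nu_i=n+1-i$ and $t^\nu=\prod t_i^{\nu_i}=s_1\cdots s_n$ we have
\begin{equation}\label{jac}
|\det A_t|=Jt^\nu,\qquad dx=Jt^\nu\frac{dt}{t_1\cdots t_n}.
\end{equation}

For each facet choose an affine function $\ell$ that vanishes on it and is positive inside $P$. Let $k=k(\ell)$ be the least index with $\ell(c_k)>0$. Then $\ell$ vanishes on $F_i$ for $i<k$, and $\ell(c_i)>0$ for $i\ge k$. Put $\ell_t=(\ell\circ A_t)/s_k$. For $k\ge1$ this reads
\begin{equation}\label{ell}
\ell_t(z)=\ell(c_k)z_k+\sum_{i>k}t_{k+1}\cdots t_i\,\big(\ell(c_i)-\ell(c_{i-1})\big)z_i .
\end{equation}
So $\ell_t$ is polynomial in $t$ for every $k\geq0$, and
\[
P(t)=\{z:\ell_t(z)\ge0\text{ for all }\ell\}
\]
is defined on the whole closed cube. It equals $A_t^{-1}P$ if all $t_i>0$.

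Two properties hold for all $t\in[0,1]^n$. First, $\ell_t(\one)>0$, since this number is a convex combination of $\ell(c_k),\dots,\ell(c_n)$. Second, the linear parts of the $\ell_t$ span the dual of $\R^n$. Indeed, \eqref{ell} is triangular, and each $k\in\{1,\dots,n\}$ occurs because some facet contains $F_{k-1}$ but not $F_k$.

\subsection{Stability of minimal caps}

\begin{lemma}\label{stable}
Let $X\subset\R^n$ be compact. For $t\in X$ let an affine map $A_t$ of $\R^n$ and finitely many affine functions $\ell_t$ be given, with coefficients Lipschitz in $t$. Assume that $\ell_t(\one)>0$ and that the linear parts of the $\ell_t$ span the dual space. Let $P(t)=\bigcap_\ell\{\ell_t\ge0\}$, and let $\phi:\R^n\to[c,C]$ be $\alpha$-H\"older. Then
\[
g(t)=\inf_{\one\in H}\int_{P(t)\cap H^+}\phi(A_tz)\,dz
\]
is finite, positive and $\alpha$-H\"older on $X$.
\end{lemma}

\begin{proof}
Move $\one$ to the origin and divide by $\ell_t(\one)$. Then $P(t)=\bigcap_\ell\{y:a_\ell(t)\cdot y\ge-1\}$ with Lipschitz maps $a_\ell$. All $P(t)$ contain a fixed ball about $0$, so $g\ge c$. Choose $H^+$ on which $\sum_\ell a_\ell(t)\cdot y\le0$. On $P(t)\cap H^+$ every $a_\ell(t)\cdot y$ is then uniformly bounded. By compactness $\max_\ell|a_\ell(t)\cdot y|\ge c\|y\|$, so this cap is uniformly bounded and $g\le C$.

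Let $K=P(t)\cap H^+$ be any cap whose integral is at most $g(t)+1$. It is convex, has bounded volume, and contains a half-ball of fixed radius about $0$. Hence $\|y\|\le R$ on $K$, with $R$ independent of $t$ and $H$. Let $t'$ be so close to $t$ that
\[
\lambda=1+2R\max_\ell\|a_\ell(t)-a_\ell(t')\|<2,
\]
and put $K'=P(t')\cap H^+$. A point $y\in K'$ with $\|y\|\le2R$ satisfies $a_\ell(t)\cdot y\ge-\lambda$ for all $\ell$. So it lies in $\lambda K$ and has norm less than $2R$. As $K'$ is convex and contains $0$, we get $K'\subset\lambda K$. Therefore
\[
g(t')\le\lambda^n\int_K\phi(A_{t'}(\lambda y))\,dy\le\int_K\phi(A_ty)\,dy+C\|t-t'\|^\alpha .
\]
Take the infimum over $K$ and exchange $t$ and $t'$. For distant $t,t'$ use the boundedness of $g$.
\end{proof}

A positive $\alpha$-H\"older function on a compact set extends to $\R^n$ with the same exponent and bounds (take the infimal extension and truncate it). We extend $\phi$ in this way. The lemma and \eqref{jac} give
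\begin{equation}\label{normal}
D(x(t))=Jt^\nu g(t)\quad\text{on }(0,1)^n,
\end{equation}
where $g$ is positive and $\alpha$-H\"older on $[0,1]^n$.

\section{Results for Two Model Integrals}

\subsection{Sublevel sets of a perturbed monomial}

\begin{lemma}\label{mono}
Let $\nu_1,\dots,\nu_n>0$ be arbitrary and $\eta=\alpha/\sum\nu_i$. Let $h$ and $g>0$ be $\alpha$-H\"older on $[0,1]^n$, and put $\omega=h/g$. Then
\[
\int_{(0,1)^n}h(t)\,\I\{t^\nu g(t)<\delta\}\,\frac{t^\nu\,dt}{t_1\cdots t_n}
=\frac{\delta\,T(L)}{\nu_1\cdots\nu_n}+O(\delta^{1+\eta}),
\]
where $T$ is a polynomial of the form
\[
T(L)=\frac{\omega(0)L^{n-1}}{(n-1)!}+\frac{L^{n-2}}{(n-2)!}
\Big[\omega(0)(1+\ln g(0))+\sum_{i=1}^n\nu_i\int_0^1\frac{\omega(ue_i)-\omega(0)}u\,du\Big]+\cdots .
\]
\end{lemma}

\begin{proof}
Put $w_i=-\nu_i\ln t_i$ and $K(t,\tau)=h(t)e^{-\tau}\I\{\tau>\ln g(t)\}$. For $A\subset[n]=\{1,\dots,n\}$ let $\Sigma_A=\sum_{i\in A}w_i$. The integral equals
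\[
\frac\delta{\nu_1\cdots\nu_n}\int_{(0,\infty)^n}K(t,\Sigma_{[n]}-L)\,dw .
\]
Let $t_B$ arise from $t$ by setting the coordinates outside $B$ to zero. Then $K=\sum_AK_A$, where
\[
K_A(t,\tau)=\sum_{B\subset A}(-1)^{|A\setminus B|}K(t_B,\tau).
\]
For $j\in A$, pairing $B$ with $B\cup\{j\}$ gives
\begin{equation}\label{KA}
|K_A(t,\tau)|\le Ce^{-\tau}\I\{\tau\ge-C\}\Big(t_j^\alpha+\sum_{B\subset A\setminus\{j\}}\I\{|\tau-\ln g(t_B)|\le Ct_j^\alpha\}\Big).
\end{equation}

Let first $A\ne[n]$ and $b=n-1-|A|$. The function $K_A$ does not depend on $t_i$ for $i\notin A$. Its contribution to the $w$-integral is therefore
\begin{equation}\label{poly}
\frac1{b!}\int_{(0,\infty)^A}\int_\R K_A(t,\tau)\,(L+\tau-\Sigma_A)^b\,\I\{L+\tau>\Sigma_A\}\,d\tau\,dw_A .
\end{equation}
If $A\neq\emptyset$, then \eqref{KA} yields
\[
\int(1+|\tau|)^b|K_A|\,d\tau\le C\min_{j\in A}t_j^\alpha\le Ce^{-\eta_A\Sigma_A},
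\qquad\eta_A=\frac{\alpha}{\sum_{i\in A}\nu_i}>\eta .
\]
So \eqref{poly} without the indicator converges absolutely and is a polynomial in $L$ of degree at most $b$. Where the indicator vanishes and $\tau\ge-C$, we have $|L+\tau-\Sigma_A|^b\le C\delta^\eta e^{\eta\Sigma_A}$. Omitting the indicator thus costs $O(\delta^\eta)$. For $A=\emptyset$ it costs nothing once $L$ is large. Only $|A|\le1$ affects the two highest coefficients. They follow from $\int K\,d\tau=\omega$ and $\int\tau K\,d\tau=\omega(1+\ln g)$.

It remains to bound the term $A=[n]$. For $w\in\R^n$ let $M(w)=\exp(-\alpha\max_iw_i/\nu_i)$, and let $Y_L=\{w\in\R^n:\sum w_i=L\}$. On the region where $t_j$ is the smallest coordinate, write $w=\bar w+\tau e_j$ with $\bar w\in Y_L$. There $t_j^\alpha=M(w)\le CM(\bar w)$ for $\tau\ge-C$, and the numbers $g(t_B)$ in \eqref{KA} depend only on $\bar w$. Integrating first in $\tau$ bounds the contribution by $C\int_{Y_L}M$. Translation by $L\nu/\sum\nu_i$ shows that $\int_{Y_L}M=\delta^\eta\int_{Y_0}M$. The last integral is finite, since $\max_iw_i/\nu_i\ge c\|w\|$ on $Y_0$.
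\end{proof}

\subsection{An integral over a vertex figure}

Fix a $d$-polytope $Q$ with $d\ge1$, a number $\gamma>0$, and any normalization of Lebesgue measure. Write $E=E_{Q,\gamma}$ and
\[
U(\delta)=\int_Q\min\{1,\delta/E(q)\}\,dq .
\]

\begin{proposition}\label{U}
We have $U(\delta)\sim\delta\,W_{Q,\gamma}(L)$. Moreover $|\{E\le C\delta\}|=o(U(\delta))$ for every fixed $C$.
\end{proposition}

We treat one simplex $S=S(\F)$ of $Q$ at a time, in the coordinates of Section 2.1 with $d$ in place of $n$. Let $U_S$ be the integral over $S$. Multiplying the measure by $a$ replaces $U_S(\delta)$ by $aU_S(\delta/a)$. This does not affect asymptotics of the asserted form, so we may assume that the basis $b_1,\dots,b_d$ has unit volume. With $p,\kappa$ from \eqref{pk} put
\[
j=d-p,\qquad G=F_j,\qquad\Pi=s_{j+1}\cdots s_d .
\]
On $\aff G$ we give the basis $b_1,\dots,b_j$ unit volume. Note that $\kappa<1$ unless $j=0$.

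\begin{lemma}\label{lower}
For $t\in(0,1)^d$ we have $E(x(t))\ge c\,\Pi s_j^\kappa$ if $\kappa>0$, and $E(x(t))\ge c\,\Pi\ln(2/t_{j+1})$ if $\kappa=0$.
\end{lemma}

\begin{proof}
Let $f>0$ on $Q$ be affine with $f(x(t))=1$. For $i\le k$ the point $c_i$ lies in $F_k$, and $c_k$ is relatively interior to $F_k$. Hence $f(c_i)\le Cf(c_k)$ with $C$ independent of $f$, and
\[
1\ge\sum_{k\ge i}(s_k-s_{k+1})f(c_k)\ge c\,s_if(c_i).
\]
For $\lambda\ge1$ put $y_i=\min\{1,\lambda s_i\}$. The simplex $\{c_0+\sum y_iz_ib_i:1\ge z_1\ge\dots\ge z_d\ge0\}$ lies in $S$ and has volume $\prod y_i/d!$. On it $f\le f(c_0)+\sum y_if(c_i)\le C\lambda$. Integration over the level sets of $f$ gives
\[
\int_Qf^{-\gamma}\ge c\int_1^\infty\lambda^{-\gamma-1}\prod_{i=1}^d\min\{1,\lambda s_i\}\,d\lambda
\ge c\,\Pi\int_{1/s_j}^{2/s_{j+1}}\lambda^{-\kappa-1}\,d\lambda ,
\]
where the last upper limit is $\infty$ if $j=d$. Both bounds follow.
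\end{proof}

\begin{lemma}\label{limit}
Let $p\ge1$. Fix $t_1,\dots,t_j\in(0,1)$ and put $q'=c_0+\sum_{i=1}^js_ib_i$. As $\tau=(t_{j+1},\dots,t_d)\to0$,
\[
\frac{E(x(t))}\Pi\sim
\begin{cases}
\dfrac{\Gamma(\kappa)\gamma^\gamma}{\Gamma(\gamma)\kappa^\kappa}\,E_{G,\kappa}(q')&\text{if }\kappa>0,\\[2.5ex]
\dfrac{p^p}{(p-1)!}\,|G|\ln\dfrac1{\tau_1}&\text{if }\kappa=0 .
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $Q^\tau\subset\aff G\times\R^p$ be the preimage of $Q$ under $(y,z)\mapsto y+\sum_{i=1}^ps_{j+i}z_ib_{j+i}$, and let $o=(q',\one)$. Then $E(x(t))/\Pi=E_{Q^\tau,\gamma}(o)$. On $Q^\tau$ we have $\|y\|\le C$ and $|z_1|\le C/\tau_1$.

Divide the facet inequalities with $k(\ell)>j$ by $s_{k(\ell)}$. By \eqref{ell} they are homogeneous in $z$ and converge to the inequalities $z_i\ge0$. The other facet inequalities converge to $\ell(y)\ge0$. The limit system defines $Q^0=G\times[0,\infty)^p$ and is strict in its interior. Hence $\I_{Q^\tau}\to\I_{Q^0}$ almost everywhere, and $Q^\tau$ eventually contains a fixed ball about $o$. We note two consequences.

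(a) Any sequence of affine functions $f_\tau>0$ on $Q^\tau$ with $f_\tau(o)=1$ and $\tau\to0$ has a convergent subsequence. Its limit has the form $f=f_0(y)+\xi\cdot z$ with $f_0\ge0$ on $G$, $\xi_i\ge0$ and $f_0(q')+\sum\xi_i=1$.

(b) If $f$ has this form with $f_0>0$ on $G$ and all $\xi_i>0$, then $f\ge c(1+\|z\|)$ on $Q^\tau$ for small $\tau$. To see this, take any points $(y,z)\in Q^\tau$ with $\tau\to0$. Along a subsequence, either they converge to a point of $Q^0$, or $\|z\|\to\infty$ and $z/\|z\|$ converges to a nonnegative vector. In both cases $f/(1+\|z\|)$ has a positive limit.

Let $\kappa>0$. For $f$ as in (a),
\[
\int_{Q^0}f^{-\gamma}=\frac{\Gamma(\kappa)}{\Gamma(\gamma)\,\xi_1\cdots\xi_p}\int_Gf_0^{-\kappa}.
\]
The maximum of $f_0(q')^\kappa\xi_1\cdots\xi_p$ is $\kappa^\kappa/\gamma^\gamma$. So the infimum of these integrals is the asserted limit, both over the class in (a) and over the class in (b). Fatou's lemma and (a) give the lower bound. Dominated convergence and (b) give the upper bound, because $\gamma>p$.

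Let $\kappa=0$. For $f=f_0(y)+\xi\cdot z>0$ on $Q^\tau$ we have $\int_{Q^\tau}f^{-p}=p\int_0^\infty V(\lambda)\,d\lambda/\lambda$, where
\[
V(\lambda)=\lambda^{-p}\,|Q^\tau\cap\{f\le\lambda\}|
=\big|Q^{(\lambda\tau_1,\tau_2,\dots,\tau_p)}\cap\{f_0(y)/\lambda+\xi\cdot z\le1\}\big| .
\]
Put $M=\ln(1/\tau_1)$. The range $M\le\lambda\le1/(M\tau_1)$ has logarithmic length $M-2\ln M$. Take any sequence of $\tau\to0$, of $\lambda$ in this range, and of positive $f$ with $f(o)=1$. By (a) and Fatou's lemma, along a subsequence,
\[
\liminf V(\lambda)\ge\frac{|G|}{p!\,\xi_1\cdots\xi_p}\ge\frac{p^p|G|}{p!},
\]
where $\xi$ now belongs to the limit function. This bound is therefore uniform, and the lower estimate follows.

For the upper estimate take $f=\eps+\frac{1-\eps}p\sum z_i$. By (b) the rescaled sets defining $V$ are uniformly bounded. Hence $V(\lambda)\to(1-\eps)^{-p}p^p|G|/p!$ uniformly in the same range. Also $V(\lambda)=0$ for $\lambda<c$, and $V(\lambda)\le C\min\{1,1/(\lambda\tau_1)\}$ for all $\lambda$. So the remaining $\lambda$ contribute $O(\ln M)$. Let $\eps\to0$.
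\end{proof}

\begin{proof}[Proof of Proposition \ref{U}]
If $p=0$, then $1/E$ is integrable by Lemma \ref{lower}, and $U(\delta)/\delta\to I_\gamma(Q)$ by monotone convergence.

Let $p\ge1$, $S'=[c_0,\dots,c_j]$ and $w_i=-\ln t_{j+i}$. Then $\Pi=s_j^p\exp(-\sum(p+1-i)w_i)$ and
\[
\frac{U_S(\delta)}\delta=\int_{S'}\int_{(0,\infty)^p}\min\Big\{\frac\Pi\delta,\frac\Pi E\Big\}\,dw\,dq' .
\]

For $\kappa>0$ substitute $w=Lu$ and put $\sigma=\sum_{i=1}^p(p+1-i)u_i$. By Lemma \ref{lower} the minimum is at most $Cs_j^{-\kappa}\min\{1,e^{1-\sigma}\}$ for $L\geq 1$, which is integrable. It tends to $0$ if $\sigma>1$, and to the limit of $\Pi/E$ if $\sigma<1$. Since $|\{\sigma<1\}|=(p!)^{-2}$, Lemma \ref{limit} gives
\[
\frac{U_S(\delta)}{\delta L^p}\to\frac{\Gamma(\gamma)\kappa^\kappa}{\Gamma(\kappa)\gamma^\gamma(p!)^2}\int_{S'}\frac{dq'}{E_{G,\kappa}(q')}.
\]

For $\kappa=0$ substitute $1+w_1=L^{u_1}$ and $w_i=Lu_i$ for $i\ge2$, and put $\sigma=\sum_{i=2}^p(p+1-i)u_i$. Then $dw=(1+w_1)L^{p-1}\ln L\,du$. By Lemma \ref{lower}, $(1+w_1)\Pi/E\le C$. For $L\ge e$ we have $w_1\ge L(u_1-1)$, and so
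\[
(1+w_1)\Pi/\delta\le2e^{L-w_1/2-L\sigma}\le2e^{L(3/2-u_1/2-\sigma)}.
\]
Thus $C\min\{1,e^{3/2-u_1/2-\sigma}\}$ is an integrable majorant. The quantity $(1+w_1)\Pi/\delta$ tends to $\infty$ if $u_1<1$ and $\sigma<1$, and to $0$ if $u_1>1$ or $\sigma>1$. Lemma \ref{limit} gives
\[
\frac{U_S(\delta)}{\delta L^{p-1}\ln L}\to\frac1{((p-1)!)^2}\,\frac{(p-1)!}{p^p}\,\frac{|S'|}{|G|}=\frac1{p!\,p^{p-1}}\,\frac{|S'|}{|G|}.
\]

A flag of $Q$ consists of a chain in $\mathcal C$ and a flag of its smallest member $G$. For a fixed chain the simplices $S'$ dissect $G$. Summation proves the first assertion. It implies $U(a\delta)\sim aU(\delta)$ for each $a>0$. The second assertion now follows from $|\{E\le\delta\}|\le2U(\delta)-U(2\delta)$.
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{The expansion}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{depth}, \eqref{jac} and \eqref{normal},
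\begin{equation}\label{piece}
\Psi(S(\F)\setminus P^\phi_\delta)=\int_{(0,1)^n}J\psi(x(t))\,\I\{t^\nu Jg(t)<\delta\}\,\frac{t^\nu\,dt}{t_1\cdots t_n}.
\end{equation}
Here $\sum\nu_i=n(n+1)/2$. Lemma \ref{mono} and summation over the flags prove \eqref{exp}.

Let $P$ be simple. For a vertex $v$ let $O_v$ be $P$ minus the facets that do not contain $v$. These relatively open sets cover $P$. Choose a Lipschitz partition of unity $(\chi_v)$ with compact supports $X_v\subset O_v$. Take the functions of the $n$ facets through $v$ as affine coordinates $t_1,\dots,t_n$, scaled so that $P\subset[0,1]^n$. For $t\in X_v$ apply Lemma \ref{stable} with $A_tz=(t_1z_1,\dots,t_nz_n)$, using the functions $z_1,\dots,z_n$ and the functions $\ell\circ A_t$ of the other facets. It gives $D(t)=t_1\cdots t_n\,g_v(t)$ at the points of $X_v$ interior to $P$, with $g_v$ positive and $\alpha$-H\"older on $X_v$. Extend $g_v$ to the cube. The extension of $\chi_v\psi$ by zero is $\alpha$-H\"older, since $O_v$ is relatively open in the cube. Lemma \ref{mono} with all $\nu_i=1$, summed over $v$, gives $\eta=\alpha/n$.

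For the last assertion let $P$ be arbitrary, $\phi=1$ and $\chi=\dist(\cdot,\partial P)^\alpha$. The set $P\setminus P_\delta$ lies within distance $C\delta^{1/n}$ of $\partial P$, and contains $v+c\delta^{1/n}(P-v)$ for a vertex $v$. Hence
\[
c\,\delta^{1+\alpha/n}\le\int_{P\setminus P_\delta}\chi\le C\delta^{1+\alpha/n}L^{n-1}.
\]
By the upper bound, the weights $\psi=1$ and $\psi=1+\chi$ have the same coefficients $a_k$. By the lower bound, their remainders cannot both be $o(\delta^{1+\alpha/n})$.
\end{proof}

\begin{remark}
Continuity alone does not give a second term. Let $\phi=1$ and
\[
\psi(x)=1+\big(\ln(C/\dist(x,\vertx P))\big)^{-1/2}
\]
with $C$ large. The leading term is the same as for $\psi=1$. But $\psi-1\ge cL^{-1/2}$ outside a set of volume $O(\delta)$, so the loss increases by at least $c\,\delta L^{n-3/2}$.
\end{remark}

\subsection{The second coefficient}

\begin{proof}[Proof of Theorem \ref{B}]
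By Lemma \ref{mono} we need $g$ only on the coordinate axes. Fix a flag $\F$ with vertex $v$.

\emph{The origin.} By \eqref{ell}, $P(0)=[0,\infty)^n$, and $A_0\equiv v$. A cap $\{\xi\cdot z\le\xi\cdot y\}$ of the orthant through an interior point $y$ has finite volume only if all $\xi_i>0$. The volume is then $(\xi\cdot y)^n/(n!\prod\xi_i)$, with minimum $\frac{n^n}{n!}y_1\cdots y_n$. So $g(0)=\phi(v)n^n/n!$. Each flag therefore contributes $\rho(v)/(n^n(n-1)!)$ to $a_{n-1}$, as claimed.

\emph{The first axis.} For $t=2\lambda e_1$ with $0<\lambda\le\frac12$ we have $A_tz=v_{\lambda z_1}$ and $P(t)=[0,1/\lambda]\times[0,\infty)^{n-1}$. A cap $\{\xi\cdot(z-\one)\le0\}$ of finite volume has $\xi_2,\dots,\xi_n>0$, and we normalize their sum to $1$. Its section at $z_1$ has volume
\[
\frac{(1-\xi_1(z_1-1))_+^{n-1}}{(n-1)!\,\xi_2\cdots\xi_n}.
\]
The best choice is $\xi_2=\dots=\xi_n=1/(n-1)$. Substituting $\mu=\lambda z_1$ gives
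\[
g(2\lambda e_1)=\frac{n^n}{n!}\,\frac{N_\F(\lambda)}\lambda .
\]
Since $g$ is H\"older, this also shows that the integral in $R(\F)$ converges.

\emph{The other axes.} Let $t=ue_i$ with $i\ge2$, so that $A_t\equiv v$. By \eqref{ell}, $P(t)$ is given by $z_k\ge0$ for $k\ne i-1$, together with
\[
z_{i-1}+u\Big(\frac{\ell(c_i)}{\ell(c_{i-1})}-1\Big)z_i\ge0\qquad\text{whenever }k(\ell)=i-1 .
\]
Only the smallest of the ratios $\ell(c_i)/\ell(c_{i-1})$ matters; call it $\beta_i$. A shear maps $P(t)$ onto the orthant, and we get $g(ue_i)=g(0)(1+u(\beta_i-1))$. Hence
\[
\int_0^1\Big(\frac{g(0)}{g(ue_i)}-1\Big)\frac{du}u=-\ln\beta_i .
\]
By \eqref{piece} and Lemma \ref{mono}, the contribution of $\F$ to $n^n(n-2)!\,a_{n-2}$ is thus
\begin{equation}\label{contrib}
\rho(v)\Big(1+\ln\frac{2^n\phi(v)}{n!}+\ln J-\sum_{i=2}^n\nu_i\ln\beta_i\Big)+nR(\F).
\end{equation}

\emph{Summation over the flags.} Let $F'_{i-1}$ be the other face strictly between $F_{i-2}$ and $F_i$. Let $c'_{i-1}$ be its centroid, and let $\F'$ be the flag obtained by exchanging $F_{i-1}$ for it. Modulo $\aff F_{i-2}$ we can write $c_i=\beta c_{i-1}+\beta'c'_{i-1}$ with $\beta,\beta'>0$. So $\ell(c_i)\ge\beta\ell(c_{i-1})$ if $k(\ell)=i-1$, with equality for a facet that contains $F'_{i-1}$ but not $F_{i-1}$. Thus $\beta_i=\beta$.

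Put $d_i(\F)=\dist(c_i,\aff F_{i-1})$, so that $J=d_1\cdots d_n$. Comparing the distances of $c_i$ and $c_{i-1}$ from $\aff F'_{i-1}$ gives
\[
\beta_i=\frac{d_i(\F')}{d_{i-1}(\F)\sin\theta_i(\F)} .
\]
The map $\F\mapsto\F'$ is an involution of $\flag_v(P)$. In the sum of \eqref{contrib} over $\flag_v(P)$ we may therefore replace $d_i(\F')$ by $d_i(\F)$. Now
\[
\sum_{i=1}^n\ln d_i-\sum_{i=2}^n(n+1-i)(\ln d_i-\ln d_{i-1})=n\ln d_1=n\ln\frac{\|v'-v\|}2 ,
\]
and the formula for $a_{n-2}$ follows.

Finally let $\phi=\psi=1$. The integral defining $N_\F$ is convex in $a$. For $\lambda\le1/n$ it has the critical point $a=-1/((n-1)\lambda)$, which gives $N_\F(\lambda)=\lambda$. So $R(\F)=\int_{1/n}^{1/2}d\lambda/N_\F(\lambda)$, and this vanishes for $n=2$. For $n=3$ and $u=\frac12-\lambda\in[0,\frac16]$, the value $a=-u/(u^2+\frac1{12})$ keeps $1+a(\mu-\lambda)$ nonnegative on $[0,1]$ and is critical. It gives $1/N_\F=\frac94(1+12u^2)$, whose integral is $\frac5{12}$.
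\end{proof}

\subsection{Singular weights}

\begin{proof}[Proof of Theorem \ref{C}]
At a vertex $v$ write $x=v+r(q-v)$ with $r=r_v(x)$ and $q=\pi_v(x)\in Q_v$, and let $\gamma=\gamma_v$. Normalize the measure on $Q_v$ so that the density of $\Phi$ with respect to $r^{\gamma-1}dr\,dq$ tends to $1$ as $r\to0$. For $r\le1$ this density lies between two positive constants. Let $E_v$ and $U_v$ be the functions of Section 3.2 for $(Q_v,\gamma_v)$. Call a family of sets \emph{negligible} if its measure is $o(\sum_vU_v(\delta))$. By Proposition \ref{U} the sets $\{E_v\le C\delta\}$ are negligible.

Let $\xi$ be affine with $\xi(v)=0$, and let $a>0$ and $0<\eps\le1$. If $\xi\ge a/\eps$ on $Q_v$, then the cap $P\cap\{\xi\le a\}$ lies in $\{r\le\eps\}$. Integration in $r$ gives
\begin{equation}\label{cone}
\omega_\eps\,\frac{a^\gamma}\gamma\int_{Q_v}\xi^{-\gamma}\le\Phi(P\cap\{\xi\le a\})\le\omega_\eps^{-1}\frac{a^\gamma}\gamma\int_{Q_v}\xi^{-\gamma},
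\end{equation}
where $\omega_\eps>0$ and $\omega_\eps\to1$ as $\eps\to0$. If only $\xi\ge0$ on $Q_v$, we apply \eqref{cone} to $\xi+ar_v/\eps$. For every relatively interior $q\in Q_v$ this gives
\begin{equation}\label{cone2}
\Phi(P\cap\{\xi\le a\})\ge\frac{\omega_\eps}\gamma\Big(\frac{\xi(q)}a+\frac1\eps\Big)^{-\gamma}E_v(q).
\end{equation}
Fix $\vartheta\in(0,1)$, and then a sufficiently small $r_0\le\frac12$. In particular the sets $P\cap\{r_v<r_0\}$ are to be disjoint. Constants may now depend on $\vartheta$ and $r_0$.

\emph{An upper bound for $D$.} Let $x$ be an interior point with $r=r_v(x)<r_0$. Let $f$ be affine with $f(v)=0$, $f>0$ on $Q_v$ and $f(q)=1$. Apply \eqref{cone} to $\xi=f+\vartheta r_v$, $a=\xi(x)=(1+\vartheta)r$ and $\eps=2r_0/\vartheta$. Taking the infimum over $f$, we find
\begin{equation}\label{up}
D(x)\le(1+3\vartheta)^\gamma\,r^\gamma E_v(q)/\gamma .
\end{equation}

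\emph{A lower bound outside a negligible set.} Let $D(x)<\delta$. Choose a nonconstant affine $\xi$ with $\Phi(P\cap\{\xi\le\xi(x)\})<\delta$. Let $v'$ be a vertex at which $\xi$ is minimal, and put $\xi'=\xi-\xi(v')$.

Suppose first that $r_v(x)\ge r_0$ for all $v$. Apply \eqref{cone2} at $v'$ to $\xi'$, with $a=\xi'(x)$ and $\eps=1$. It gives $E_{v'}(\pi_{v'}(x))\le C\delta$. Since $\psi$ is bounded on this region, these points $x$ form a negligible set.

Suppose now that $r=r_v(x)<r_0$. Normalize $\xi(v)=0$ and put $\mu=\max\{0,-\min_{Q_v}\xi\}$. Note that $\mu=0$ implies $\xi(q)>0$. There are two cases.

If $\mu\le\vartheta\xi(q)$, then $\xi(q)>0$. Apply \eqref{cone2} at $v$ to $\xi+\mu r_v\ge\xi$, with $a=\xi(x)=r\xi(q)$ and $\eps=r_0/\vartheta$. We obtain
\begin{equation}\label{low}
\delta>\omega_\eps(1+2\vartheta)^{-\gamma}\,r^\gamma E_v(q)/\gamma\ge(1+3\vartheta)^{-\gamma}\,r^\gamma E_v(q)/\gamma .
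\end{equation}

If $\mu>\vartheta\xi(q)$, then $\xi'(v)\ge\mu>0$, so $v'\ne v$. Moreover
\[
\xi'(x)\ge\xi'(v)-r\mu\ge\tfrac12\xi'(v),\qquad\xi'(q)\le(1+1/\vartheta)\,\xi'(v).
\]
As $r_{v'}\ge c$ on $Q_v$, it follows that $\xi'(\pi_{v'}(q))\le C\xi'(x)$. So \eqref{cone2} at $v'$, with $a=\xi'(x)$ and $\eps=1$, gives $E_{v'}(\pi_{v'}(q))\le C\delta$. Since $v'\notin\aff Q_v$, the central projection $\pi_{v'}:Q_v\to Q_{v'}$ is injective with Jacobian bounded below. Hence $q$ lies in a negligible subset of $Q_v$ that does not depend on $r$. Because $r^{\gamma-1}$ is integrable, the corresponding points $x$ are negligible too.

\emph{Conclusion.} For fixed $b>0$, Proposition \ref{U} gives
\begin{equation}\label{radial}
\int_{Q_v}\int_0^{r_0}\I\Big\{\frac{r^\gamma E_v(q)}\gamma<b\delta\Big\}\,r^{\gamma-1}dr\,dq
=\int_{Q_v}\min\Big\{\frac{r_0^\gamma}\gamma,\frac{b\delta}{E_v(q)}\Big\}dq\sim b\,U_v(\delta).
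\end{equation}
By \eqref{up} and \eqref{low}, the part of $\{D<\delta\}$ near $v$ lies, up to a negligible set, between the sets in \eqref{radial} with $b=(1+3\vartheta)^{\mp\gamma}$. The density of $\Psi$ with respect to $r^{\gamma-1}dr\,dq$ tends to $\rho(v)$ as $r\to0$. Let $\delta\to0$, then $r_0\to0$, and then $\vartheta\to0$.
\end{proof}

\section{Applications}

\subsection{Spherical lunes}

A lune has no bounded projective image, so Theorem \ref{C} does not apply directly. After integrating out the subspace $V$ we can use the same argument.

\begin{proof}[Proof of Theorem \ref{lune}]
The assertion is unchanged if spherical volume is normalized to a probability measure. It is then the law of the direction of a standard Gaussian vector $(X,Y)\in V\oplus V^\perp$. Write the points of $Z$ as $y=rq$ with $q\in Q$, so that $r$ is a linear function of $y$. Normalize $dq$ by $(2\pi)^{-m/2}dy=r^{m-1}dr\,dq$. Let $E$ and $U$ belong to $(Q,m)$, and let $N$ be a standard normal variable. Put
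\[
B_0=\mathbb E\,N_+^m=\frac{2^{m/2}\,\Gamma(\frac{m+1}2)}{2\sqrt\pi},\qquad
B_1=\mathbb E\|X\|^m=\frac{2^{m/2}\,\Gamma(\frac{n+1}2)}{\Gamma(\frac{k+1}2)}.
\]
For a linear function $\xi$ on $V^\perp$ and a unit vector $\zeta\in V$, the cap $P\cap\{\xi(y)\le\zeta\cdot x\}$ has measure
\[
M(\xi)=\int_Q\int_0^\infty e^{-r^2\|q\|^2/2}\,\mathbb P(N\ge r\xi(q))\,r^{m-1}dr\,dq .
\]
Let $(x,y)$ be an interior point of $P$ with $x\neq0$, and write $z=y/\|x\|=rq$. The infimum of the measures of the caps containing this point is
\[
D(z)=\inf\{M(\xi):\xi(q)\le1/r\}.
\]
Here caps with $\zeta=0$ may be ignored, since they are limits of caps with $\zeta=\eps x$, which still contain the point. As in \eqref{depth}, the point is removed exactly if $D(z)<\delta$. On $Z$, the law of $Y/\|X\|$ is
\begin{equation}\label{law}
B_1(1+r^2\|q\|^2)^{-\frac{n+1}2}r^{m-1}dr\,dq .
\end{equation}
Its integral over $r$ is bounded. So sets of directions $q$ of measure $o(U(\delta))$ can be neglected.

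If $\xi>0$ on $Q$, then $M(\xi)\le\frac{B_0}m\int_Q\xi^{-m}$. Hence $D(z)\le B_0r^mE(q)/m$. Given $\vartheta\in(0,1)$, there is also $A>0$ such that $M(\xi)\ge(1-\vartheta)\frac{B_0}m\int_Q\xi^{-m}$ whenever $\xi\ge A$ on $Q$.

Suppose that $\xi(q)\le1/r$ and $M(\xi)<\delta$, and put $\mu=\max\{0,-\min_Q\xi\}$. If $\mu\le\vartheta/r$, we increase $\xi$ by $\mu+A$ on $Q$ and obtain
\[
\delta>(1-\vartheta)\frac{B_0}m\Big(\frac{1+\vartheta}r+A\Big)^{-m}E(q).
\]
Fix $r_0\le\vartheta/A$. For $r\ge r_0$ this gives $E(q)\le C\delta$, which is negligible. For $r<r_0$ it gives $\delta>(1-\vartheta)(1+2\vartheta)^{-m}B_0r^mE(q)/m$.

If $\mu>\vartheta/r$, then $\xi(q)<\mu/\vartheta$. The homothety of ratio $\vartheta/(1+\vartheta)$ about a minimizer of $\xi$ on $Q$ maps $Q\cap\{\xi\le\xi(q)\}$ into $Q\cap\{\xi\le0\}$. Thus $\delta>M(\xi)\ge c\,|Q\cap\{\xi\le\xi(q)\}|$, and $q\notin Q_{C\delta}$. By \eqref{schuett}, which is trivial for a segment, these directions have measure $O(\delta L^{m-2})$ and are negligible.

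Now \eqref{radial} and \eqref{law} show, as before, that the lost measure is asymptotic to $(B_1/B_0)\,U(\delta)$. Finally, Proposition \ref{U} gives $U(\delta)\sim\frac{|\flag(Q)|}{m!\,m^{m-1}}\delta L^{m-1}$.
\end{proof}

\subsection{Hyperbolic polytopes with ideal vertices}

\begin{proof}[Proof of Theorem \ref{hyp}]
In the projective model, hyperbolic half-spaces are Euclidean ones, and hyperbolic volume has density $\phi(x)=(1-\|x\|^2)^{-(n+1)/2}$; see \cite[Sec.~5.2]{BSW}. At an ideal vertex $v$ we have
\[
1-\|x\|^2=2(1-x\cdot v)-\|x-v\|^2,
\]
and $1-x\cdot v\ge c\|x-v\|$ on $P$. So Theorem \ref{C} applies with $\rho=1$. At an ideal vertex, $r_v$ is a multiple of $1-x\cdot v$ and $\gamma_v=\frac{n-1}2$. At any other vertex $\gamma_v=n$.

The ideal vertices contribute $o(\delta L^{n-1})$, which proves i). The $i$-faces of $Q_v$ correspond to the $(i+1)$-faces of $P$ through $v$. For $n=2p+1$ we have $\kappa=0$, and for $n=2p+2$ we have $\kappa=\frac12$. This gives ii) and iii).

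For $n=3$ the number $M$ counts the incident pairs of a vertex and a facet, so $M=2f_1$. For $n=2$ we need $I_{1/2}([0,1])$. An affine function with endpoint values $a,b>0$ has $\int_0^1f^{-1/2}=2/(\sqrt a+\sqrt b)$. Under the condition $(1-q)a+qb=1$, the Cauchy--Schwarz inequality shows that the maximum of $\sqrt a+\sqrt b$ is $(q(1-q))^{-1/2}$. Hence
\[
I_{1/2}([0,1])=\int_0^1\frac{dq}{2\sqrt{q(1-q)}}=\frac\pi2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} I.~B\'ar\'any and C.~Buchta, \emph{Random polytopes in a convex polytope, independence of shape, and concentration of vertices}, Math.\ Ann.\ \textbf{297} (1993), 467--497.

\bibitem{BL} I.~B\'ar\'any and D.~G.~Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika \textbf{35} (1988), 274--291.

\bibitem{wedge} F.~Besau, A.~Gusakova, M.~Reitzner, C.~Sch\"utt, C.~Th\"ale and E.~M.~Werner, \emph{Spherical convex hull of random points on a wedge}, arXiv:2203.07916.

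\bibitem{BGT} F.~Besau, A.~Gusakova and C.~Th\"ale, \emph{Random polytopes in convex bodies: Bridging the gap between extremal containers}, arXiv:2411.19163.

\bibitem{BSW} F.~Besau, C.~Sch\"utt and E.~M.~Werner, \emph{Flag numbers and floating bodies}, Adv.\ Math.\ \textbf{338} (2018), 912--952; arXiv:1805.11287.

\bibitem{BH} T.~Binoth and G.~Heinrich, \emph{An automatized algorithm to compute infrared divergent multi-loop integrals}, Nuclear Phys.\ B \textbf{585} (2000), 741--759.

\bibitem{CLR} G.~Comte, J.-M.~Lion and J.-P.~Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J.\ Math.\ \textbf{44} (2000), 884--888.

\bibitem{FVW} D.~Faifman, C.~Vernicos and C.~Walsh, \emph{Volume growth of Funk geometry and the flags of polytopes}, arXiv:2306.09268.

\bibitem{RS} A.~R\'enyi and R.~Sulanke, \emph{\"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten}, Z.\ Wahrscheinlichkeitstheorie Verw.\ Gebiete \textbf{2} (1963), 75--84.

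\bibitem{S} C.~Sch\"utt, \emph{The convex floating body and polyhedral approximation}, Israel J.\ Math.\ \textbf{73} (1991), 65--77.

\bibitem{SW} C.~Sch\"utt and E.~M.~Werner, \emph{The convex floating body}, Math.\ Scand.\ \textbf{66} (1990), 275--290.

\bibitem{TW} C.~Th\"ale and S.~Winter, \emph{Floating body asymptotics via fractal strings}, arXiv:2611.16052.

\bibitem{W} E.~M.~Werner, \emph{The $p$-affine surface area and geometric interpretations}, Rend.\ Circ.\ Mat.\ Palermo (2) Suppl.\ (2002), 367--382.

\end{thebibliography}
\end{document}
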